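\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\imi}{\mathrm{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

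\title{The Lorentz gas in modulated crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-density Lorentz gas obeys the linear Boltzmann equation for Poisson distributed scatterers, but not for crystals or cut-and-project quasicrystals. We show that a typical incommensurate modulation restores that equation, in every dimension $d\ge2$. The modulation may be real analytic and arbitrarily small, and one wave vector suffices. The same holds for typical deformations of quasicrystals. We also give an explicit pure point diffractive Delone set such that almost every element of its hull obeys the linear Boltzmann equation.
\end{abstract}

\maketitle

\section{Introduction}

In 1905, Lorentz \cite{Lo} modelled the electrons in a metal by point particles which are reflected by fixed balls of radius $r$. He argued that for small $r$, and in units of the length $r^{1-d}$, the particle density should satisfy the linear Boltzmann equation
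\begin{equation}\label{eq:LB}
(\partial_t+v\cdot\nabla_x)f_t(x,v)=\int \big(f_t(x,v')-f_t(x,v)\big)\,\sigma(v,v')\dd v' ,
\end{equation}
where $\sigma$ is the differential cross section of the unit ball in $\RR^d$. For random scatterer configurations, this was confirmed on average by Gallavotti \cite{Ga} and Spohn \cite{Sp}. Boldrighini, Bunimovich and Sinai \cite{BBS} proved it for almost every realization of a planar Poisson process, see \cite{MS24} for higher dimensions.

\smallskip

Configurations with long-range order behave differently. In a lattice, the free path lengths have a heavy tail \cite{BGW}, and Golse \cite{Go} concluded that \eqref{eq:LB} fails. The true limit as $r\to0$, the so-called Boltzmann--Grad limit, is a flight process with memory \cite{CG,MS11}. Marklof and Str\"ombergsson extended that analysis to periodic sets and to Euclidean model sets \cite{MS14,MS24}, and finite unions of lattices were treated in \cite{PS}. Among the examples of \cite{MS24}, only the Poisson configuration has a Markovian limit. One can recover \eqref{eq:LB} from a lattice by adding independent randomness at every site, either by random occupation \cite{CPR} or, as shown by Wennberg \cite{We}, by very small random displacements. The general problem, to decide for a given configuration whether the limit exists and to identify it, is discussed in \cite{Ma}.

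\smallskip

This problem has remained open for incommensurately modulated crystals, which besides quasicrystals form a main class of aperiodic crystals \cite{JCB}. These are point sets
\begin{equation}\label{eq:mc}
\{\lambda+p(k_1\cdot\lambda,\dots,k_s\cdot\lambda):\lambda\in\Lambda\},
\end{equation}
where $\Lambda$ is a lattice, $k_1,\dots,k_s$ are wave vectors, and $p:\TT^s\to\RR^d$ is continuous. Such sets are strongly almost periodic and pure point diffractive \cite[Thm.~7.1]{LLRSS}, so distant regions are far from independent. The homogeneous dynamics behind \cite{MS14,MS24} does not apply either, since the graph of $p$ is curved. To our knowledge, the limit has not been determined for any non-constant analytic incommensurate modulation, and no pure point diffractive configuration was known to obey \eqref{eq:LB}.

\smallskip

We will prove that typical modulated crystals do obey \eqref{eq:LB}. Fix any incommensurate wave vectors, and choose the Fourier coefficients of $p$ uniformly from intervals of prescribed lengths. These lengths may be arbitrarily small and may decay exponentially. Then the Lorentz gas in \eqref{eq:mc} converges to the Markovian flight process of \eqref{eq:LB}, in probability with respect to $p$. Under a very weak Diophantine condition, it converges for almost every fixed $p$. For commensurate wave vectors, \eqref{eq:LB} fails for every $p$. The positive statements are special cases of Theorem~\ref{thm:main}, which also covers deformed model sets and modulations of arbitrary uniformly discrete sets having a density. If infinitely many waves are allowed, then all amplitudes and wave vectors can be prescribed, and only the phases have to be typical, see Theorems~\ref{thm:ex} and~\ref{thm:phases}. Hence even the strongest form of aperiodic order is compatible with the linear Boltzmann equation.

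\smallskip

Our proof perturbs the modulation by a Gaussian trigonometric polynomial whose size is somewhat larger than $r$. This hardly changes the law of the modulation, but it moves the few scatterers near a given path almost independently. The observation that displacements on such a small scale matter is due to Wennberg \cite{We}, in the case of independent displacements of a planar lattice. Poisson laws for lattice points near a random curve go back to Sinai \cite{Si} and Major \cite{Maj}, who worked with curves of low regularity. From Gallavotti's argument we take the use of scatterer positions as integration variables, and the principle that lower bounds suffice because mass is conserved.

\smallskip

Two questions are left open. Our method needs infinitely many parameters, so it says nothing about a modulation by a single sine wave. Moreover, for wave vectors that are extremely well approximable by rationals we only obtain convergence in probability.

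\smallskip

The article is organized as follows. Section~\ref{sec:ex} presents the explicit example, and Section~\ref{sec:set} fixes notation. In Section~\ref{sec:chains} we reduce \eqref{eq:LB} to a lower bound on the proportion of unobstructed chains of scatterers. Section~\ref{sec:lines} shows that lines through two scatterers behave like typical lines. This is used in Section~\ref{sec:gauss} to prove the lower bound after a Gaussian perturbation. Section~\ref{sec:mod} contains the two main theorems, and Section~\ref{sec:appl} specializes to lattices, model sets and general point sets. Two standard estimates are recalled in the Appendix.

\section{An explicit modulated lattice}\label{sec:ex}

\subsection{Overview}

Let $p_1<p_2<\dots$ be the primes and put $k_j=(\sqrt{p_{d(j-1)+1}},\dots,\sqrt{p_{dj}})$. Extend the standard basis $e_1,\dots,e_d$ of $\RR^d$ periodically by $e_{j+d}=e_j$. For $0<\varepsilon\le1/4$ and $\omega\in\TT^\NN$, where $\TT=\RR/\ZZ$, consider the Delone set
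\[
P_\omega=\Big\{\lambda+\varepsilon\sum_{j\ge1}\frac{\sin(2\pi(k_j\cdot\lambda+\omega_j))}{j^2}\,e_j:\lambda\in\ZZ^d\Big\}.
\]
Translation by $-\lambda\in\ZZ^d$ replaces $\omega$ by $\omega+(k_j\cdot\lambda)_j$, and these shifts are dense in $\TT^\NN$ by Kronecker's theorem. Thus $P_0$ is a deformed model set with internal space $\TT^\NN$. By \cite[Thm.~7.1]{LLRSS}, its hull, i.e., its translation orbit closure, is
\[
\Omega=\{x+P_\omega:x\in[0,1)^d,\ \omega\in\TT^\NN\}.
\]
By the same result, $\Omega$ is a compact abelian group on which translations act minimally and uniquely ergodically, and all its elements are pure point diffractive. The invariant measure is the law of $x+P_\omega$ for uniformly distributed $(x,\omega)$.

\begin{theorem}\label{thm:ex}
Let $d\ge2$. For almost every $P\in\Omega$, the Lorentz gas in $P$ converges as $r\to0$ to the flight process of the linear Boltzmann equation, in the sense of Definition~\ref{def:B}.
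\end{theorem}

\subsection{The mechanism}

The proof is given in Section~\ref{sec:phases}. Informally, it runs as follows. Let $K$ be large, but much smaller than $1/r$. A segment of length $r^{1-d}$ typically passes within distance $Kr$ of about $K^{d-1}$ scatterers. Changing many phases $\omega_j$ slightly, we can move these scatterers almost independently over distances $Kr$. Each of them then blocks the segment with a probability of order $K^{1-d}$. So the number of obstructions is approximately Poisson distributed. As the change of phases preserves Haar measure, the same was true before the change.

\section{Setting and notation}\label{sec:set}

Throughout $d\ge2$. We write $B_t$ for the centered open ball of radius $t$ in $\RR^d$, and $S$ for the unit sphere with its surface measure. The measure of a set $W$ is denoted by $|W|$. Let $\kappa$ be the volume of the unit ball in $\RR^{d-1}$, and let
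\[
\sigma(v,v')=\tfrac14|v-v'|^{3-d},\qquad\text{so that}\qquad\int_S\sigma(v,v')\dd v'=\kappa .
\]
Given a radius $r$, we always put
\[
L=r^{1-d},\qquad \rho=r/L,\qquad\text{so that}\qquad\rho^{d-1}=L^{-d}.
\]
Lengths measured in units of $L$ are called macroscopic.

\subsection{Point sets}

We fix a uniformly discrete set $\Lambda\subset\RR^d$ of density one. By this we mean that $L^{-d}\#(\Lambda\cap LW)\to|W|$ as $L\to\infty$, for every bounded $W$ with boundary of measure zero. Other positive densities reduce to this case by scaling.

A \emph{displacement} of $\Lambda$ is a family $P=(q_\lambda)_{\lambda\in\Lambda}$ in $\RR^d$ with $q_\lambda-\lambda$ bounded. For $b\in\NN$, let $\cP_b$ be the class of displacements satisfying $|q_\lambda-\lambda|\le b$ and $|q_\lambda-q_{\lambda'}|\ge1/b$ for all $\lambda\ne\lambda'$. We call $P$ \emph{separated} if it belongs to some $\cP_b$, and then identify it with a point set. The macroscopic positions are $y_\lambda=q_\lambda/L$.

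The letters $C,c$ denote positive constants which do not depend on $r$ or on $P\in\cP_b$. Likewise $o(1)$ refers to $r\to0$ and is uniform in $P\in\cP_b$. If $\cE\subset\Lambda$ is finite and $|y-y_\lambda|\ge1/(2bL)$ for all $\lambda\in\cE$, then
\begin{equation}\label{eq:pack}
L^{-d}\sum_{\lambda\in\cE}|y-y_\lambda|^{1-d}\le C\,(L^{-d}\#\cE)^{1/d}.
\end{equation}
Indeed, the $j$-th nearest of these points has distance at least $cj^{1/d}/L$ from $y$.

\subsection{The Lorentz gas}

Let $P$ be separated, and place a ball of small radius $r$ at each of its points. A particle starts at $Lx$ with velocity $v_0\in S$ and is reflected specularly at the balls. Let $L\tau_i$ be the length of its $i$-th flight, and let $v_i$ be its velocity after the $i$-th collision. We draw $(x,v_0)$ from a probability density $f$ on $\RR^d\times S$. Discarding initial data inside a ball or with fewer than $n$ collisions, we obtain a law of $(x,v_0,\tau_1,v_1,\dots,\tau_n,v_n)$ of mass at most one.

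\begin{definition}\label{def:B}
We say that $P$ is \emph{Boltzmann along} a sequence of radii tending to zero if, for all $f$ and $n$, this law converges weakly along that sequence to the probability measure with density
\begin{equation}\label{eq:lim}
f(x,v_0)\prod_{i=1}^n\euler^{-\kappa\tau_i}\sigma(v_{i-1},v_i).
\end{equation}
We say that $P$ is \emph{Boltzmann} if this holds along every such sequence.
\end{definition}

No average over $P$ is taken here. The densities \eqref{eq:lim} define the Markov process whose forward equation is \eqref{eq:LB}. On the event $\tau_1+\dots+\tau_n>t$, the state of the particle at time $t$ is an almost everywhere continuous function of the above data. Hence for Boltzmann $P$ the particle density at each time converges weakly to the solution of \eqref{eq:LB} with initial value $f$. Translates of a Boltzmann set are Boltzmann, as translation is continuous in $L^1$.

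\subsection{The X-ray transform}

We parametrize oriented lines $y+\RR v$ by $v\in S$ and $y\perp v$, and equip them with the measure ${\rm d}v\dd y$. The X-ray transform of a function $\varphi$ is $X\varphi(v,y)=\int_\RR\varphi(y+tv)\dd t$. Polar coordinates give the classical identity
\begin{equation}\label{eq:X}
\int X\varphi\cdot X\varphi'=2\iint\varphi(y)\varphi'(y')\,|y-y'|^{1-d}\dd y\dd y'
\end{equation}
for $\varphi,\varphi'\ge0$. We write $\gamma_a$ for the density of $aG$, where $G$ is a standard Gaussian vector in $\RR^d$.

\section{Chains of scatterers}\label{sec:chains}

This section is deterministic. We show that $P$ is Boltzmann if sufficiently many polygons through its scatterers are unobstructed.

\subsection{Clear chains}

A \emph{chain} is a point $c=(y_0,\dots,y_n,v)\in(\RR^d)^{n+1}\times S$ such that all $\tau_i=|y_i-y_{i-1}|$ are positive. Its directions are $u_{i-1}=(y_i-y_{i-1})/\tau_i$ and $u_n=v$. We call $c$ \emph{regular} if, for $1\le i\le n$, we have $u_i\ne u_{i-1}$ and $y_j\notin[y_{i-1},y_i]$ for $j\notin\{i-1,i\}$. Regular chains form an open set of full measure. On that set we define
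\[
\nu_i(c)=\frac{u_i-u_{i-1}}{|u_i-u_{i-1}|},\qquad |c|=\sum_{i=1}^n\tau_i,\qquad w(c)=\prod_{i=1}^n\tau_i^{1-d}\sigma(u_{i-1},u_i).
\]
We may describe an orbit by the chain of its macroscopic starting point, its first $n$ macroscopic collision points and $v_n$. In these coordinates, \eqref{eq:lim} becomes $f(y_0,u_0)\dd m(c)$, where ${\rm d}m(c)=w(c)\,\euler^{-\kappa|c|}\dd c$.

A \emph{box} is a set $Q=Q_0\times\dots\times Q_n\times V$ of regular chains whose factors are closed balls of a common rational radius, with centers in fixed countable dense subsets of $\RR^d$ and $S$. There are countably many boxes. For $\delta\ge0$ put
\[
\beta(Q,\delta)=\exp\Big(-\kappa(1+\delta)^{d-1}\sum_{i=1}^n\diam(Q_{i-1}\cup Q_i)\Big).
\]
Given $Q$, we fix $T$ such that all $Q_i$ lie in $B_{T-1}$, and we write $\Lambda_r=\Lambda\cap B_{TL}$. Constants may depend on $Q$.

An \emph{index chain} is a tuple $\bc=(x,\lambda_1,\dots,\lambda_n,v)$ with $x\in Q_0$, $\lambda_i\in\Lambda\cap LQ_i$ and $v\in V$. Its \emph{shape} is $c=(x,\lambda_1/L,\dots,\lambda_n/L,v)\in Q$. Let $\pi_r$ be the probability measure under which the entries of $\bc$ are independent and uniformly distributed. For convenience, $\lambda_0$ is a symbol outside $\Lambda$ with $y_{\lambda_0}=x$.

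\begin{definition}
Given $P$ and $\bc$, put $z_0=x$ and $z_i=y_{\lambda_i}+\rho\,\nu_i(c)$. We say that $\lambda\in\Lambda_r\setminus\{\lambda_{i-1},\lambda_i\}$ \emph{blocks the $i$-th flight} if $\dist(y_\lambda,[z_{i-1},z_i])\le(1+\delta)\rho$. We call $\bc$ \emph{$\delta$-clear} if none of its $n$ flights is blocked, and we put
\[
F_r(P;Q,\delta)=\pi_r(\{\bc:\bc\text{ is $\delta$-clear}\}).
\]
\end{definition}

This makes sense for any family $(q_\lambda)_{\lambda\in\Lambda_r}$, separated or not. Note that $\pi_r$ and the normals $\nu_i(c)$ do not depend on $P$.

\subsection{From chains to orbits}

We allow the macroscopic radius $\rho'$ of the balls to differ slightly from $\rho$. This will let us pass from a sparse sequence of radii to all radii.

\begin{lemma}\label{lem:orbit}
Let $P\in\cP_b$ and $\rho'=(1+o(1))\rho$. For small $r$ and every index chain $\bc$, there are $\nu_i'\in S$, depending smoothly on $v$, with the following properties. Put $z_0'=x$ and $z_i'=y_{\lambda_i}+\rho'\nu_i'$. Let $v_{i-1}$ be the direction of $z_i'-z_{i-1}'$, and let $v_n=v$. Then the law of reflection
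\begin{equation}\label{eq:refl}
\nu_i'=\frac{v_i-v_{i-1}}{|v_i-v_{i-1}|}\qquad(1\le i\le n)
\end{equation}
holds. Uniformly in $\bc$, we have $\nu_i'=\nu_i(c)+o(1)$, and the map $v\mapsto v_0$ has Jacobian $(1+o(1))L^{-dn}w(c)$.
\end{lemma}

\begin{proof}
For arbitrary $(\nu_i')\in S^n$ we have $v_i=u_i+O(1/L)$, and the derivative of $v_i$ with respect to $(\nu_j')$ is $O(\rho)$. As $|u_i-u_{i-1}|$ is bounded below on $Q$, the right hand side of \eqref{eq:refl} defines a contraction of $S^n$. Its fixed point satisfies $\nu_i'=\nu_i(c)+O(1/L)$, and it is smooth in $v$ by the implicit function theorem.

Let a dot denote a derivative with respect to $v$, and let $\Pi_u$ be the orthogonal projection onto $u^\perp$. With $\tau_i'=|z_i'-z_{i-1}'|$ and $\dot\nu_0'=0$ we have
\[
\dot v_{i-1}=\frac{\rho'}{\tau_i'}\,\Pi_{v_{i-1}}(\dot\nu_i'-\dot\nu_{i-1}'),\qquad
\dot\nu_i'=\frac{\Pi_{\nu_i'}(\dot v_i-\dot v_{i-1})}{|v_i-v_{i-1}|}.
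\]
Assume that $|\dot\nu_{i-1}'|\le C|\dot v_{i-1}|$, which is true for $i=1$. The two equations then give $|\dot v_{i-1}|\le C\rho|\dot v_i|$, and hence $|\dot\nu_i'|\le C|\dot v_i|$. By induction, we obtain for all $i$
\[
\dot v_{i-1}=\rho'H_i\dot v_i+O(\rho^2|\dot v_i|),\qquad
H_i=\frac{\Pi_{v_{i-1}}\Pi_{\nu_i'}}{\tau_i'\,|v_i-v_{i-1}|}:v_i^\perp\to v_{i-1}^\perp .
\]
For unit vectors $u,u'$, the projection from $u^\perp$ to $u'^\perp$ has Jacobian $|u\cdot u'|$. Since $|v_i\cdot\nu_i'|=|v_{i-1}\cdot\nu_i'|=|v_i-v_{i-1}|/2$, we find $|\det H_i|=(\tau_i')^{1-d}\sigma(v_{i-1},v_i)$. The claim follows from $\rho^{d-1}=L^{-d}$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $P$ be separated and let $r_j\to0$. Assume that
\begin{equation}\label{eq:crit}
\liminf_{j\to\infty}F_{r_j}(P;Q,\delta)\ge\beta(Q,2\delta)
\end{equation}
for every $n$, every box $Q$ and every rational $\delta\in(0,1/2)$. Then $P$ is Boltzmann along every sequence $(r_j')$ such that $r_j'/r_j\to1$.
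\end{proposition}

\begin{proof}
Let $m_j$ be the image of ${\rm d}x\dd v_0$ under the map which assigns to initial data the chain of the orbit, for radius $r_j'$. Fix $Q$ and $\delta$. We use the unit of length $L=r_j^{1-d}$ and apply Lemma~\ref{lem:orbit} with $r=r_j$ and $\rho'=r_j'/L$.

Let $\bc$ be $\delta$-clear and let $j$ be large. As $|z_i'-z_i|=o(\rho)$, the segment $[z_{i-1}',z_i']$ misses all balls except those indexed by $\lambda_{i-1}$ and $\lambda_i$. By \eqref{eq:refl} and convexity, it meets the latter only in its endpoints. Hence the polygon is a true orbit. For fixed $x$, the velocity $v_0$ determines the orbit, so different clear index chains yield different $v_0$. By the area formula, the initial data obtained in this way have measure at least
\[
(1+o(1))\,|Q|\cdot\min_Qw\cdot F_{r_j}(P;Q,\delta).
\]
Passing to the unit of length $(r_j')^{1-d}$ changes this by a factor $1+o(1)$, and the chains of these orbits lie within $o(1)$ of $Q$. Letting $j\to\infty$ and then $\delta\to0$, we get
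\[
\liminf_jm_j(O)\ge|Q|\cdot\min_Qw\cdot\beta(Q,0)
\]
for every open $O\supset Q$.

The ratio of the right hand side to $m(Q)$ tends to one as $Q$ shrinks to a regular chain. By Vitali's covering theorem, any open set $O$ of chains is, up to a null set, a disjoint union of boxes for which this ratio is as close to one as we wish. Finitely many of these boxes have disjoint neighborhoods in $O$. Therefore $\liminf m_j(O)\ge m(O)$ for all open $O$.

Now let $f$ be a continuous probability density, and let $\Phi$ be a continuous function on chains with $0\le\Phi\le1$. We infer $\liminf\int f\Phi\dd m_j\ge\int f\Phi\dd m$, and the same for $1-\Phi$. As $\int f\dd m_j\le1=\int f\dd m$, both integrals converge. General $f$ are treated by approximation in $L^1$.
\end{proof}

\section{Lines through two scatterers}\label{sec:lines}

Tubes of radius $r$ are sensitive to the fine structure of $P$. In contrast, slightly wider tubes obey a law of large numbers for every separated $P$. In this section $P\in\cP_b$, and $M=M(r)$ satisfies $M\to\infty$ and $Mr\to0$.

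\begin{lemma}\label{lem:LLN}
Let $W\subset\RR^d$ be a convex body and let $\varphi=L^{-d}\sum_{\lambda\in\Lambda\cap LW}\gamma_{M\rho}(\cdot-y_\lambda)$. Then $\|X\varphi-X1_W\|_2=o(1)$.
\end{lemma}

\begin{proof}
Put $k(y)=|y|^{1-d}$ and $k_a=k*\gamma_a$. By scaling, $k_a(y)\le C\max(a,|y|)^{1-d}$. Moreover $k_a\to k$ uniformly away from the origin as $a\to0$. By \eqref{eq:X},
\[
\tfrac12\|X\varphi\|_2^2=L^{-2d}\sum_{\lambda,\lambda'\in\Lambda\cap LW}k_{\sqrt2M\rho}(y_\lambda-y_{\lambda'}).
\]
The diagonal terms contribute at most $CL^{-d}(M\rho)^{1-d}=CM^{1-d}$. The terms with $0<|y_\lambda-y_{\lambda'}|<t$ contribute at most $Ct$, by \eqref{eq:pack}. The measures $L^{-d}\sum_{\lambda\in\Lambda\cap LW}\delta_{y_\lambda}$ converge weakly to Lebesgue measure on $W$, uniformly in $P\in\cP_b$. Hence the remaining terms converge to the integral of $k(y-y')$ over those $y,y'\in W$ with $|y-y'|\ge t$. Letting $t\to0$, we get $\|X\varphi\|_2\to\|X1_W\|_2$. As $k*1_W$ is bounded and uniformly continuous, \eqref{eq:X} also gives $\int X\varphi\cdot X1_W\to\|X1_W\|_2^2$.
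\end{proof}

\begin{lemma}\label{lem:typ}
Let $\bc$ have law $\pi_r$, and let $G_1,\dots,G_n$ be standard Gaussian vectors, independent of each other and of $\bc$. Put $\xi_0=x$ and $\xi_i=y_{\lambda_i}+M\rho\,G_i$. Let $\ell_i$ be the oriented line from $\xi_{i-1}$ to $\xi_i$. Then the following hold, uniformly in the sets involved.
\begin{itemize}
\item[(i)] For every measurable set $\cB$ of lines, $\PP(\ell_i\in\cB)\le C|\cB|+o(1)$.
\item[(ii)] Let $\cV\subset S$ depend measurably on $x$ and $(\lambda_j,G_j)_{j<i}$. Then the direction of $\ell_i$ lies in $\cV$ with probability at most $C\,\EE|\cV|+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\xi_i$ are independent. By Lemma~\ref{lem:LLN}, their densities $\varphi_i$ satisfy $X\varphi_i\to X1_{Q_i}/|Q_i|$ in $L^2$. We may restrict to the event $|\xi_i-\xi_{i-1}|\le2T$, which has probability $1-o(1)$.

\smallskip

\noindent (i) Write $\xi_{i-1}=y+tv$ and $\xi_i=y+t'v$, with $y\perp v$ and $t'>t$. The Jacobian of this substitution is $(t'-t)^{d-1}$. So on the above event, $\ell_i$ has density at most $(2T)^{d-1}X\varphi_{i-1}\cdot X\varphi_i$. This product converges in $L^1$ to a bounded function.

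\smallskip

\noindent (ii) Let $C_1=1+\sup X1_{Q_i}/|Q_i|$. The set $\{X\varphi_i>C_1\}$ has measure $o(1)$, so by (i) we may also restrict to the event $X\varphi_i(\ell_i)\le C_1$. Condition on $x$ and $(\lambda_j,G_j)_{j<i}$, and use polar coordinates about $\xi_{i-1}$. On the two events, the direction of $\ell_i$ then has density at most $(2T)^{d-1}C_1$.
\end{proof}

\section{Gaussian perturbations}\label{sec:gauss}

We fix $b$, a box $Q$ and $\delta\in(0,1]$, and we abbreviate $F_r(P)=F_r(P;Q,\delta)$ and $\beta=\beta(Q,\delta)$. Put $A=4d^2$. Let $K=K(r)$ be integers such that
\begin{equation}\label{eq:K}
K\to\infty,\qquad K^A\le L .
\end{equation}
We write $R=3K^2$ and note that $Rr\to0$.

Consider a centered Gaussian family $U=(U_\lambda)_{\lambda\in\Lambda_r}$ of vectors in $\RR^d$, with covariance matrices $\Gamma(\lambda,\lambda')=\EE\,U_\lambda U_{\lambda'}^{\mathsf T}$. Given $\zeta>0$, we call $\lambda$ \emph{defective} if $\|\Gamma(\lambda,\lambda)-\mathrm{Id}\|>\zeta$. We call two distinct indices \emph{correlated} if $\|\Gamma(\lambda,\lambda')\|>\zeta$. We say that $U$ is \emph{$\zeta$-decorrelated} if at most $K^{-A}L^d$ indices are defective, and if every index is correlated with at most $K^{-A}L^d$ others.

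\begin{proposition}\label{prop:gauss}
Let $t>0$. For all sufficiently small $r$, all $P\in\cP_b$, all $\zeta>0$ and every $\zeta$-decorrelated $U$, the family $P+KrU=(q_\lambda+KrU_\lambda)_\lambda$ satisfies
\[
\PP\Big(\max_{\lambda\in\Lambda_r}|U_\lambda|\le K\ \text{ and }\ F_r(P+KrU)<\beta-t\Big)\le2\,\euler^{-2t^2K/9}+CK^{2d+1}\zeta .
\]
\end{proposition}

\begin{remark}
In our first application, $U$ is built from a number of Gaussian variables which is only a power of $\log L$, whereas there are about $L^d$ scatterers. Thus $U$ as a whole is far from independent. The proof compares it to an independent family only along a sample of $K$ chains.
\end{remark}

\subsection{Independent perturbations}

For an index chain $\bc$, we define in terms of the unperturbed set $P$
\[
N_i(\bc)=\{\lambda\in\Lambda_r:\dist(y_\lambda,[y_{\lambda_{i-1}},y_{\lambda_i}])\le R\rho\},\qquad N(\bc)=\bigcup_{i=1}^nN_i(\bc).
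\]
Given vectors $g=(g_\lambda)$, put $I_\bc(g)=1$ if for no $i$ an element of $N_i(\bc)$ blocks the $i$-th flight in $P+Krg$, and put $I_\bc(g)=0$ otherwise. This depends only on the $g_\lambda$ with $\lambda\in N(\bc)$. If $\max|g_\lambda|\le K$, then any index which blocks the $i$-th flight lies in $N_i(\bc)$, since $2K^2+3\le R$. Hence
\begin{equation}\label{eq:FI}
F_r(P+Krg)=\int I_\bc(g)\dd\pi_r(\bc)\qquad\text{if }\max|g_\lambda|\le K .
\end{equation}
Let $G=(G_\lambda)$ consist of independent standard Gaussian vectors, and put $\bar I(\bc)=\EE\,I_\bc(G)$.

\begin{lemma}\label{lem:iid}
We have $\int\bar I\dd\pi_r\ge\beta-o(1)$.
\end{lemma}

\begin{proof}
Let $\bc$ have law $\pi_r$. We condition on $\bc$ and on $G_{\lambda_1},\dots,G_{\lambda_n}$. This fixes the points
\[
z_0=x,\qquad z_i=y_{\lambda_i}+K\rho\,\big(G_{\lambda_i}+\nu_i(c)/K\big),
\]
and the lines $\ell_i'$ from $z_{i-1}$ to $z_i$. Let $h_{\lambda,i}$ be the mass that $\gamma_{K\rho}(\cdot-y_\lambda)$ gives to the $(1+\delta)\rho$-neighborhood of $\ell_i'$. Then $h_{\lambda,i}\le CK^{1-d}$. As $Q$ is a compact set of regular chains, for small $r$ the set $N_i(\bc)$ contains no $\lambda_j$ with $j\notin\{i-1,i\}$. All possible blockers are thus independent of the conditioning, and the conditional expectation of $I_\bc(G)$ is at least
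\begin{equation}\label{eq:prod}
\prod_{\lambda\in N(\bc)}\Big(1-\sum_{i:\lambda\in N_i(\bc)}h_{\lambda,i}\Big)\ge\exp\Big(-(1+o(1))\sum_{i=1}^n\sum_{\lambda\in N_i(\bc)}h_{\lambda,i}\Big).
\end{equation}

Fix $i$ and $\varepsilon>0$. Let $W$ be the closed $\varepsilon$-neighborhood of the convex hull of $Q_{i-1}\cup Q_i$, and take $\varphi$ from Lemma~\ref{lem:LLN} with $M=K$. Let $Y(\ell)$ be the mean of $X\varphi$ over the lines parallel to $\ell$ at distance at most $(1+\delta)\rho$. For small $r$ we have $N_i(\bc)\subset LW$. Using $L^d\rho^{d-1}=1$, we get
\[
\sum_{\lambda\in N_i(\bc)}h_{\lambda,i}\le\kappa(1+\delta)^{d-1}\,Y(\ell_i').
\]
Taking means is a contraction of $L^2$, and $X1_W\le\diam W$. Therefore $\cB=\{Y>\diam W+\varepsilon\}$ has measure $o(1)$. By Lemma~\ref{lem:TV}, applied conditionally on $\bc$, omitting the shifts $\nu_j(c)/K$ changes the law of $\ell_i'$ by $O(1/K)$ in total variation. So Lemma~\ref{lem:typ}(i) gives $\PP(\ell_i'\in\cB)=o(1)$. We insert this into \eqref{eq:prod} and let $\varepsilon\to0$.
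\end{proof}

\subsection{Admissible chains}

Let $U$ be $\zeta$-decorrelated and let $\Theta\subset\Lambda_r$. We call $\bc$ \emph{admissible for $\Theta$} if $N(\bc)$ has at most $nR^d$ elements and is disjoint from $\Theta$, and if no element of $N(\bc)$ is defective or correlated with an element of $N(\bc)\cup\Theta$.

\begin{lemma}\label{lem:adm}
Uniformly in $U$ and in sets $\Theta$ with $\#\Theta\le nKR^d$, an index chain is admissible for $\Theta$ with $\pi_r$-probability $1-o(1)$.
\end{lemma}

\begin{proof}
We use the auxiliary variables of Lemma~\ref{lem:typ} with $M=R$. The event $\cG=\{\max|G_i|\le1\}$ is independent of $\bc$ and has a fixed positive probability. So it suffices to show that $\bc$ is inadmissible and $\cG$ occurs with probability $o(1)$. Say that a line \emph{passes} $\lambda\in\Lambda_r$ if its distance to $y_\lambda$ is at most $2R\rho$. On $\cG$, the line $\ell_i$ passes every element of $N_i(\bc)$. We exclude three events for each $i$.

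\smallskip

\noindent\textit{The line $\ell_i$ passes more than $R^d$ indices.} The lines passing a given index have measure $CR^{d-1}L^{-d}$. By Markov's inequality, those passing more than $R^d$ indices have measure at most $C/R$. Lemma~\ref{lem:typ}(i) applies.

\smallskip

\noindent\textit{The line $\ell_i$ passes two correlated indices.} The lines passing both $\lambda$ and $\lambda'$ have measure at most $C(R\rho)^{2d-2}|y_\lambda-y_{\lambda'}|^{1-d}$. By \eqref{eq:pack}, the sum over all correlated pairs is at most $CR^{2d-2}K^{-A/d}\le CK^{-4}$. Lemma~\ref{lem:typ}(i) applies again.

\smallskip

\noindent\textit{The line $\ell_i$ passes a forbidden index.} Put $\Theta_i=\Theta\cup\bigcup_{j<i}N_j(\bc)$. The forbidden set $\cE$ consists of all $\lambda\ne\lambda_{i-1}$ which are defective, lie in $\Theta_i$, or are correlated with an element of $\Theta_i$. It is determined by $x,\lambda_1,\dots,\lambda_{i-1}$. By the first step we may assume $\#\Theta_i\le2nKR^d$, and then
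\[
L^{-d}\#\cE\le CK^{2d+1-A}.
\]
We may also assume that $|\xi_{i-1}-y_\lambda|\ge1/(2bL)$ for all $\lambda\in\cE$. For $i\ge2$ this holds on $\cG$, since $R\rho=o(1/L)$. For $i=1$ it fails with probability at most $CL^{-d}\#\cE=o(1)$. Both assumptions only involve $x$ and $(\lambda_j,G_j)_{j<i}$. When they hold, let $\cV$ be the set of directions of those lines through $\xi_{i-1}$ that pass an element of $\cE$. Otherwise let $\cV$ be empty. By \eqref{eq:pack},
\[
|\cV|\le CR^{d-1}K^{(2d+1-A)/d}\le CK^{(2d^2+1-A)/d}=o(1),
\]
and Lemma~\ref{lem:typ}(ii) applies.

\smallskip

If $\cG$ occurs but none of these events, then $\bc$ is admissible. Here we use that, for $i\ge2$, the exempted index $\lambda_{i-1}$ already belongs to $N_{i-1}(\bc)$.
\end{proof}

\subsection{Sampling}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Draw index chains $\bc_1,\dots,\bc_K$ from $\pi_r$, independently of each other and of $U$. We inspect them in order, and we accept $\bc_k$ if it is admissible for the union of the sets $N(\bc_j)$ over the chains accepted so far. Let $\sum'$ denote summation over accepted chains. Call the sample \emph{good} if $\sum'\bar I(\bc_k)\ge(\beta-t/3)K$. This property does not involve the realization of $U$.

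By Lemma~\ref{lem:adm}, the expected number of rejected chains is $o(K)$. By Lemma~\ref{lem:iid} and Chebyshev's inequality, $\sum_k\bar I(\bc_k)\ge(\beta-t/6)K$ with probability $1-o(1)$. So the sample is good with probability $1-o(1)$.

Fix a good sample. The sets $N(\bc_k)$ of the accepted chains are disjoint. Hence the corresponding variables $I_{\bc_k}(G)$ are independent, and Hoeffding's inequality applies to their sum. The union of these sets has at most $CK^{2d+1}$ elements, none defective and no two correlated. On that union, the covariance matrix of $U$ differs from the identity by at most $CK^{2d+1}\zeta$ in Hilbert--Schmidt norm. With Lemma~\ref{lem:TV} we obtain
\begin{equation}\label{eq:low}
\PP\Big({\sum}'I_{\bc_k}(U)<(\beta-2t/3)K\ \Big|\ \bc_1,\dots,\bc_K\Big)\le\euler^{-2t^2K/9}+CK^{2d+1}\zeta .
\end{equation}

Now fix instead a realization of $U$ in the event of the proposition. By \eqref{eq:FI}, the sum $\sum_kI_{\bc_k}(U)$ is binomial with mean less than $(\beta-t)K$. By Chebyshev's inequality, it is less than $(\beta-2t/3)K$ with probability $1-o(1)$. Thus with probability at least $1/2$, the sample is good and the event in \eqref{eq:low} occurs. Fubini's theorem finishes the proof.
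\end{proof}

\section{Typical modulations}\label{sec:mod}

It remains to realize a decorrelated perturbation within a family of modulations. For almost sure statements we use the radii $r_j=\euler^{-\sqrt j}$. Since $r_{j+1}/r_j\to1$, Proposition~\ref{prop:crit} shows that a separated $P$ is Boltzmann once \eqref{eq:crit} holds for this single sequence.

\subsection{Modulations with a finite-dimensional phase}

Assume that every $\lambda\in\Lambda$ carries a phase $\theta_\lambda\in\TT^s$. We use the maximum metric on $\TT^s$. For continuous $p:\TT^s\to\RR^d$ we put
\[
P_p=(\lambda+p(\theta_\lambda))_{\lambda\in\Lambda}.
\]

\begin{definition}\label{def:diffuse}
The phases are \emph{diffuse} if there are a constant $C$ and a function $\varepsilon(L)\to0$ such that
\[
\#\{\lambda\in\Lambda\cap B_L:\dist(\theta_\lambda,\theta)<\eta\}\le(C\eta+\varepsilon(L))\,L^d
\]
for all large $L$, all $\theta\in\TT^s$ and all $\eta>0$. They are \emph{quantitatively diffuse} if one can take $\varepsilon(L)=O((\log L)^{-1/B})$ for some $B>0$.
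\end{definition}

A \emph{mode} is a nonzero function $\psi(\theta)=\cos(2\pi j\cdot\theta)e_i$ or $\psi(\theta)=\sin(2\pi j\cdot\theta)e_i$, where $1\le i\le d$ and where $j\in\ZZ^s$ is taken up to sign. Its degree is $\deg\psi=|j|_\infty$. Fix a continuous $p_0:\TT^s\to\RR^d$ and numbers $a_\psi>0$ with $\sum a_\psi<\infty$. Let $\mu$ be the law of
\[
p=p_0+\sum_\psi a_\psi\chi_\psi\,\psi ,
\]
where the $\chi_\psi$ are independent and uniformly distributed in $[-1,1]$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\Lambda\subset\RR^d$ be uniformly discrete of density one, with diffuse phases. Then the following hold.
\begin{itemize}
\item[(i)] Every sequence of radii tending to zero has a subsequence along which $P_p$ is Boltzmann, for $\mu$-almost every $p$ such that $P_p$ is separated.
\item[(ii)] Assume that the phases are quantitatively diffuse, and that $a_\psi\ge c\exp(-(\deg\psi)^B)$ for some $c,B>0$. Then $P_p$ is Boltzmann for $\mu$-almost every $p$ such that $P_p$ is separated.
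\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Part (i) implies that the convergence in Definition~\ref{def:B} holds in $\mu$-probability as $r\to0$, on the set of those $p$ for which $P_p$ is separated.
\item[(ii)] If $p_0=0$ and $2\sum a_\psi$ is less than the minimal distance in $\Lambda$, then $P_p$ is always separated. For $p_0=0$ and $a_\psi=\varepsilon\exp(-\deg\psi)$, every $p$ is real analytic and of size $O(\varepsilon)$.
\item[(iii)] As $p_0$ is arbitrary, the exceptional set in part (ii) is null for all translates of one compactly supported measure. This is the notion of negligible set in \cite{HSY}.
\end{itemize}
\end{remark}

\begin{proof}
Fix $b,Q,\delta$ and $t>0$. Let $K$ satisfy \eqref{eq:K} and $K^A\varepsilon(TL)\to0$. Put $\eta=K^{-A-1}$ and $D=K^{2A+3}$. The trigonometric polynomial
\[
\Gamma_D(\theta)=\prod_{l=1}^s\cos^{2D}(\pi\theta^{(l)}),\qquad\theta=(\theta^{(1)},\dots,\theta^{(s)}),
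\]
has degree $D$ and nonnegative Fourier coefficients of sum one. Hence there are $c_\psi\in[0,1]$ such that, for independent standard Gaussian numbers $G_\psi$, the random function
\[
U=\sum_{\deg\psi\le D}c_\psi G_\psi\,\psi
\]
has covariance $\Gamma_D(\theta-\theta')\,\mathrm{Id}$. We take $U$ independent of $p$ and put $U_\lambda=U(\theta_\lambda)$. No index is defective. If $\dist(\theta,0)\ge\eta$, then $\Gamma_D(\theta)\le\exp(-D\eta^2)=\euler^{-K}$. By Definition~\ref{def:diffuse}, the family $(U_\lambda)$ is therefore $\euler^{-K}$-decorrelated for small $r$. By Bernstein's inequality, the supremum norm of each coordinate of $U$ is at most twice its maximum modulus on a grid of $CD^s$ points. Thus
\[
\PP(\|U\|_\infty>K)\le CD^s\euler^{-K^2/(8d)}.
\]

Consider the set $\cE_r=\{p:P_p\in\cP_b,\ F_r(P_p;Q,\delta)<\beta(Q,\delta)-t\}$. If $p+KrU\in\cE_r$ and $\|U\|_\infty\le K$, then $P_p\in\cP_{2b}$ for small $r$. Conditioning on $p$ and applying Proposition~\ref{prop:gauss} with $2b$, we get $\PP(p+KrU\in\cE_r)\le\euler^{-cK}$.

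Next we condition on $U$. Adding $KrU$ shifts $\chi_\psi$ by $Krc_\psi G_\psi/a_\psi$. This changes the law of $p$ by at most $Kr\sum_{\deg\psi\le D}|G_\psi|/a_\psi$ in total variation. Altogether we have for small $r$
\begin{equation}\label{eq:bad}
\mu(\cE_r)\le\euler^{-cK}+Kr\sum_{\deg\psi\le D}a_\psi^{-1}.
\end{equation}

\noindent (i) If $K$ grows sufficiently slowly, then all requirements on $K$ are met and \eqref{eq:bad} tends to zero. There are countably many choices of $b$, $Q$ and rational $\delta,t$. A diagonal argument gives a subsequence along which $\mu(\cE_r)$ is summable for each choice. By the Borel--Cantelli lemma, almost every separated $P_p$ satisfies \eqref{eq:crit} along that subsequence, and Proposition~\ref{prop:crit} applies.

\smallskip

\noindent (ii) We may use the same $B$ in both assumptions. Take $K=\lfloor(\log1/r)^{c'}\rfloor$ with $0<c'<1/((2A+3)B)$. Then all requirements on $K$ are met, and the last term in \eqref{eq:bad} is $O(r^{1/2})$. So $\mu(\cE_{r_j})$ is summable for $r_j=\euler^{-\sqrt j}$, and we conclude as before.
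\end{proof}

\subsection{Prescribed amplitudes and wave vectors}\label{sec:phases}

We now take $\Lambda=\ZZ^d$, and we again write $e_{j+d}=e_j$.

\begin{theorem}\label{thm:phases}
Let $d\ge2$. Let $a_j>0$ and $k_j\in\RR^d$ satisfy $\sum a_j<1/2$ and, for some $c>0$ and $B\ge1$,
\[
a_j\ge cj^{-B}\quad(j\ge1),\qquad\dist(2(k_j-k_l),\ZZ^d)\ge cj^{-B}\quad(1\le l<j).
\]
For $\omega\in\TT^\NN$, let $P_\omega$ consist of the points
\[
q_\lambda(\omega)=\lambda+\sum_{j\ge1}a_j\sin(2\pi(k_j\cdot\lambda+\omega_j))\,e_j,\qquad\lambda\in\ZZ^d .
\]
Then $P_\omega$ is Boltzmann for Haar almost every $\omega$.
\end{theorem}

\begin{proof}
All $P_\omega$ lie in one class $\cP_b$. Fix $Q$, $\delta\in(0,1/2)$ and $t>0$. Put $K=\lfloor r^{-c'}\rfloor$ and $J=K^{4A}$, where $c'>0$ is so small that $K^2J^B\le r^{-1/4}$. Then \eqref{eq:K} holds. Let $\omega$ be Haar distributed, and take standard Gaussian numbers $G_1,\dots,G_{dJ}$, independent of each other and of $\omega$. Define
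\[
\omega_j'=\omega_j+\sqrt{\frac2J}\,\frac{KrG_j}{2\pi a_j}\quad(j\le dJ),\qquad\omega_j'=\omega_j\quad(j>dJ).
\]
Then $\omega'$ is Haar distributed as well. By Taylor's formula, we have for all $\lambda$
\begin{equation}\label{eq:taylor}
|q_\lambda(\omega')-q_\lambda(\omega)-KrU_\lambda|\le\frac{K^2r^2}{J}\sum_{j\le dJ}\frac{G_j^2}{a_j},
\end{equation}
where
\[
U_\lambda=\sqrt{\frac2J}\sum_{j\le dJ}G_j\cos(2\pi(k_j\cdot\lambda+\omega_j))\,e_j .
\]
The right hand side of \eqref{eq:taylor} has mean $O(r^{7/4})$. So with probability $1-O(r^{3/4})$ it is at most $\delta r/2$, and in that case
\begin{equation}\label{eq:comp}
F_r(P_{\omega'};Q,\delta)\ge F_r(P_\omega+KrU;Q,2\delta).
\end{equation}

Condition on $\omega$. The covariance matrices of $U$ are diagonal. For fixed $\lambda$, each diagonal entry of $\Gamma(\lambda,\lambda')$ is the real part of a sum $\sum_jc_j\euler^{2\pi\imi k_j\cdot\lambda'}$ with $J$ terms and $|c_j|\le2/J$. Each diagonal entry of $\Gamma(\lambda',\lambda')-\mathrm{Id}$ has the same form, with $2k_j$ in place of $k_j$. In both cases the frequencies are $1/L$-separated modulo $\ZZ^d$ for small $r$. By Lemma~\ref{lem:sieve}(i) and Chebyshev's inequality, such a sum exceeds $K^{-A}$ in modulus for at most $CK^{2A}J^{-1}L^d=CK^{-2A}L^d$ indices $\lambda'\in\Lambda_r$. Hence $U$ is $K^{-A}$-decorrelated. Its coordinates have variance at most $2$, so $\max_{\Lambda_r}|U_\lambda|>K$ has probability at most $CL^d\euler^{-K^2/(4d)}$.

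Proposition~\ref{prop:gauss} and \eqref{eq:comp} now give
\[
\PP\big(F_r(P_{\omega'};Q,\delta)<\beta(Q,2\delta)-t\big)\le C/K .
\]
This is summable along $r_j=\euler^{-\sqrt j}$. The claim follows from the Borel--Cantelli lemma and Proposition~\ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $p'<p$ be primes, and let $m$ be the integer nearest to $2\sqrt p-2\sqrt{p'}$. Then $2\sqrt p-2\sqrt{p'}-m$ is an algebraic integer of degree four whose conjugates are $O(\sqrt p)$. So its modulus is at least $cp^{-3/2}$. As $p_j=O(j^2)$, the wave vectors satisfy the assumption of Theorem~\ref{thm:phases} with $B=3$. So do the amplitudes $a_j=\varepsilon j^{-2}$. It remains to recall that translates of Boltzmann sets are Boltzmann.
\end{proof}

\section{Lattices, model sets and general point sets}\label{sec:appl}

We verify the assumptions of Theorem~\ref{thm:main} in three situations. For lattices, we also show that incommensurability cannot be dispensed with.

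\subsection{Modulated lattices}

Let $\Lambda$ be a lattice of density one and let $\theta_\lambda=(k_1\cdot\lambda,\dots,k_s\cdot\lambda)$, as in \eqref{eq:mc}. The wave vectors are \emph{commensurate} if all numbers $k_i\cdot\lambda$ with $\lambda\in\Lambda$ are rational.

\begin{proposition}\label{prop:lat}
\begin{itemize}
\item[(i)] If $\alpha=k_i\cdot\lambda'$ is irrational for some $i$ and some $\lambda'\in\Lambda$, then the phases are diffuse. They are quantitatively diffuse if $\dist(j\alpha,\ZZ)\ge c\exp(-j^B)$ for some $c,B>0$ and all $j\ge1$.
\item[(ii)] If the wave vectors are commensurate, then no separated $P_p$ is Boltzmann along any sequence of radii.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $q$ be the largest continued fraction denominator of $\alpha$ with $q\le L$. Then $\dist(j\alpha,\ZZ)>1/(2q)$ for $0<j<q$. So among $q$ consecutive terms of a progression with difference $\lambda'$, at most $4\eta q+1$ have their phase within $\eta$ of a given point. The set $\Lambda\cap B_L$ consists of $O(L^{d-1})$ such progressions, each of length $O(L)$. We may thus take $\varepsilon(L)=C/q$, which tends to zero. As $\dist(q\alpha,\ZZ)<1/L$, the additional assumption gives $q\ge c(\log L)^{1/B}$.

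\smallskip

\noindent (ii) We use free corridors, as in \cite{BGW,Go}. The set $P=P_p$ is a union of finitely many cosets of a lattice, say $M$ of them. Put $\varepsilon=1/(8M)$. For $a>0$, let $S_a$ be the set of $v\in S$ for which there is a nonzero vector $h$ in the dual of that lattice with $|h|\le\varepsilon/r$ and $|h\cdot v|\le a/L$. By Minkowski's theorem, there is a constant $a_0$ such that $S_{a_0}=S$ for all small $r$. Unless $h$ is orthogonal to a given great circle, it contributes two arcs on that circle, centered at the zeros of $h\cdot v$. Replacing $a_0$ by $a\le a_0$ leaves concentric arcs of relative length at least $2a/(\pi a_0)$. Applying Vitali's covering lemma on each great circle and averaging, we get $|S_a|\ge ca$.

Let $t$ be large and $v\in S_{\varepsilon/t}$, with corresponding vector $h$. The set $h\cdot P$ misses an open interval of length $1/M$ modulo one. If $Lh\cdot x$ lies in its middle third, then there is no collision up to time $t$, because $tL|h\cdot v|+r|h|\le1/(4M)$. For small $r$, this applies to a proportion at least $1/(4M)$ of all $x\in[0,1]^d$. So for uniform $f$ on $[0,1]^d\times S$, the particle survives up to time $t$ with probability at least $c/t$. For large $t$ this is incompatible with the limit $\euler^{-\kappa t}$.
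\end{proof}

\subsection{Deformed model sets}

Let $\cL\subset\RR^d\times\RR^s$ be a lattice which projects injectively to $\RR^d$ and densely to $\RR^s$, where $s\ge1$. We write its elements as $(\lambda,\lambda^\star)$. Let $W\subset\RR^s$ be bounded, with nonempty interior and with boundary of measure zero. The model set $\Lambda=\{\lambda:\lambda^\star\in W\}$ is uniformly discrete and has a positive density, see \cite[Ch.~7]{BG}. After rescaling both factors, the density is one and $W\subset(-1/4,1/4)^s$. Put $\theta_\lambda=\lambda^\star\bmod\ZZ^s$. Then the sets $P_p$ are deformed model sets in the sense of \cite{BD}.

\begin{proposition}
These phases are diffuse. They are quantitatively diffuse if $\cL$ has an automorphism $(\lambda,\lambda^\star)\mapsto(E\lambda,E'\lambda^\star)$ with linear maps $E,E'$ and $\|E'\|<1$.
\end{proposition}

\begin{proof}
Let $\Delta(L)\le1$ be the least number such that every point of $[0,1]^s$ lies within $\Delta(L)$, in the maximum norm, of some $\lambda^\star$ with $(\lambda,\lambda^\star)\in\cL$ and $|\lambda|\le L$. By denseness, $\Delta(L)\to0$. We can thus choose at least $c/\max(\eta,\Delta(L))$ lattice points in $\overline{B_L}\times[-2,2]^s$ whose second components are more than $2\eta$ apart. Translate the set
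\[
\{(\lambda,\lambda^\star):\lambda\in\Lambda\cap B_L,\ \dist(\theta_\lambda,\theta)<\eta\}
\]
by these points. The translates are disjoint and lie in $B_{2L}\times[-3,3]^s$, which contains $O(L^d)$ lattice points. Hence we may take $\varepsilon(L)=C\Delta(L)$.

Every point of $\RR^d\times\RR^s$ has bounded distance from $\cL$. Applying the $j$-th power of the automorphism, we get $\Delta(C\|E\|^j)\le C\|E'\|^j$. So $\Delta(L)$ decays at least like a power of $L$ in the second case.
\end{proof}

For example, Theorem~\ref{thm:main}(ii) applies to the vertex set of the Ammann--Beenker tiling, where $E=1+\sqrt2$ and $E'=1-\sqrt2$. The limit with memory found for this set in \cite{MS24} is thus unstable under arbitrarily small analytic deformations.

\subsection{General point sets}

Finally, no algebraic structure is needed if the wave vector is typical.

\begin{proposition}
Let $\Lambda$ be any uniformly discrete set of density one. For almost every $k\in\RR^d$, the phases $\theta_\lambda=k\cdot\lambda\in\TT$ are quantitatively diffuse.
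\end{proposition}

\begin{proof}
Put $S_L(k)=L^{-d}\sum_{\lambda\in\Lambda\cap B_L}\euler^{2\pi\imi k\cdot\lambda}$. By Lemma~\ref{lem:sieve}(ii), the integral of $|S_L(jk)|^2$ over $k$ in a fixed ball is $O(L^{-d})$, uniformly in $j\ge1$. Since $d\ge2$, the sum of $L^{1/2}\sum_{1\le j\le L}|S_L(jk)|^2$ over $L=2,4,8,\dots$ is locally integrable, and hence finite for almost every $k$. For such $k$, the Erd\H{o}s--Tur\'an inequality \cite[Ch.~2]{KN} and the Cauchy--Schwarz inequality give the bound in Definition~\ref{def:diffuse} with $\varepsilon(L)=O(L^{-1/4})$ when $L$ is a power of two. Other $L$ follow by monotonicity.
\end{proof}

In particular, every uniformly discrete set of density one becomes Boltzmann after applying a suitable real analytic map $x\mapsto x+p(k\cdot x)$, which may be taken arbitrarily close to the identity.

\appendix

\section{Two standard estimates}

\begin{lemma}\label{lem:TV}
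In any dimension, the total variation distance from the standard Gaussian law $\mathcal N(0,\mathrm{Id})$ to $\mathcal N(a,\mathrm{Id})$ is at most $|a|$, and that to $\mathcal N(0,\mathrm{Id}+E)$ is at most $2\|E\|_{\rm HS}$.
\end{lemma}

\begin{proof}
We may assume $\|E\|_{\rm HS}\le1/2$. The relative entropies with respect to $\mathcal N(0,\mathrm{Id})$ are $|a|^2/2$ and $\frac12\sum(x-\log(1+x))\le\frac12\|E\|_{\rm HS}^2$, where $x$ runs over the eigenvalues of $E$. Now use Pinsker's inequality.
\end{proof}

The second estimate is a form of the large sieve inequality.

\begin{lemma}\label{lem:sieve}
Fix $T,a>0$. There is a constant $C$ such that the following hold for all finite families $k_j\in\RR^d$ and $c_j\in\mathbb C$.
\begin{itemize}
\item[(i)] If $L\ge1$ and the $k_j$ are $1/L$-separated modulo $\ZZ^d$, then
\[
\sum_{\lambda\in\ZZ^d\cap B_{TL}}\Big|\sum_jc_j\euler^{2\pi\imi k_j\cdot\lambda}\Big|^2\le CL^d\sum_j|c_j|^2 .
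\]
\item[(ii)] If the $k_j$ are $a$-separated, then $\int_{B_T}|\sum_jc_j\euler^{2\pi\imi k_j\cdot x}|^2\dd x\le C\sum_j|c_j|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a Schwartz function $\Phi\ge1_{B_T}$ whose Fourier transform is supported in $B_{\min(1,a)}$. Majorize the cutoff by $\Phi(\lambda/L)$ in (i) and by $\Phi(x)$ in (ii), and expand the square. The off-diagonal terms vanish, in (i) by Poisson summation, and the diagonal terms give the stated bounds.
\end{proof}

\end{document}
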